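\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\title[Polynomiality and its failure for commuting matrices]{Polynomiality and its Failure for Simultaneous Similarity Classes of Commuting Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $c_{n,k}(q)$ count the commuting $k$-tuples of $n\times n$ matrices over $\F_q$ up to simultaneous similarity. Sharma showed for $n\le4$ that this is a polynomial in $q$ with non-negative integer coefficients, and conjectured the same for every $n$. We prove the conjecture for $n=5$ and all $k$, and we disprove it in general. For some $n\le32$, the function $c_{n,7}$ is not a polynomial. For some $n\le52$, the function $c_{n,11}$ is not a polynomial on residue classes, even when $q$ is restricted to primes.
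\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A commuting $k$-tuple in $M_n(\F_q)$ makes $\F_q^n$ a module over the polynomial ring in $k$ variables. Two tuples give isomorphic modules exactly when they are simultaneously similar. We write $c_{n,k}(q)$ for the number of classes.

The main theorem of Sharma \cite{Sh} says that for $n\le4$ and all $k$, the function $c_{n,k}(q)$ is a polynomial in $q$ with non-negative integer coefficients. He conjectured that this holds for all $n$ and $k$. For tuples that are not required to commute it does hold, by Kac \cite{Kac} and Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}.

\subsection{Main Results}
We first extend Sharma's theorem.

\begin{theorem}\label{Tfive}
For $n\le5$ and every $k\ge1$, the function $c_{n,k}(q)$ is a polynomial in $q$ with non-negative integer coefficients. It is given by equation~\eqref{Egen} and Table~\ref{Tab}.
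\end{theorem}

\begin{table}[h]
\def\arraystretch{1.5}
\[
\begin{array}{cl}\hline
n&A_{n,k}(q)\\ \hline
1&1\\
2&[k]\\
3&q^{k-1}[k]+2\qb k2\\
4&q^{2k-2}[k]+q^{k-2}(q^2+2q+2)\qb k2+2\qb k3+B_{2,2}\\
5&q^{3k-3}[k]+q^{2k-4}(q^3+4q^2+3q+2)\qb k2\\
&{}+q^{k-3}(q^5+2q^4+2q^3+3q^2+2q+2)\qb k3+2\qb k4+2B_{2,3}\\
&{}+q^{k-2}[k][k-1]\big(q^2[2k-4]+q[k-2]+q+2\big)\\ \hline
\end{array}
\]
\caption{Numbers of absolutely indecomposable nilpotent modules. $B_{i,j}$ is the Kac polynomial of the $k$-arrow Kronecker quiver in dimension $(i,j)$.}\label{Tab}
\end{table}

Our principal result is that no such theorem holds for all $n$.

\begin{theorem}\label{Tmain}\
\begin{enumerate}
\item There is an $n\le32$ for which $c_{n,7}(q)$ is not a polynomial in $q$.
\item There is an $n\le52$ such that, for every $m\ge1$, no polynomial agrees with $c_{n,11}(p)$ at all primes $p\equiv1\pmod m$.
\item With the same values of $n$, each assertion holds for $c_{n,k}$ for all $k\ge1$, with at most $n^2$ exceptions.
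\end{enumerate}
\end{theorem}

We do not compute these functions. Instead we let $\F_{q^k}^*$ act on the variables, and find the number of indecomposable modules of dimension $5k-3$ modulo a large divisor of $(q^k-1)/(q-1)$. For $k=7$ and $k=11$ the answer is a polynomial plus a count of periodic linear recurrences. For $k=7$ these recurrences exist only in characteristic $2$. For $k=11$ they form a threefold of geometric genus one.

By Jambor and Plesken \cite{JP}, $c_{n,2}(q)$ also counts similarity classes over local principal ideal rings of length two. These were enumerated by Prasad, Singla and Spallone \cite{PSS} for $n\le4$, and recently by Mukherjee, Sachdeva and Varghese \cite{MSV} for $n=5$. Thus the case $k=2$ of Theorem~\ref{Tfive} is known.

The work closest to Theorem~\ref{Tmain} that we know is that of De Clercq \cite{DC}. He uses multigraded modules, built from the Fano plane and from the cyclic configurations $\{i,i+1,i+3\}$, to find commuting matrices that do not lift modulo $p^2$. The same configurations occur here. Exceptional modules alone do not contradict Sharma's conjecture, since their contribution might cancel in the total count. Sections~\ref{Sred} and~\ref{Sgr} exclude this cancellation. The method adapts torus localization for quivers \cite{We} to a Singer cycle, in the spirit of cyclic sieving \cite{RSW}.

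Two questions are not settled here:
\begin{itemize}
\item What is the least $n$ for which some $c_{n,k}$ is not a polynomial? By our results it lies between $6$ and $32$.
\item Is $c_{n,2}$ always a polynomial?
\end{itemize}

\subsection*{Notations}
We put $[j]=(q^j-1)/(q-1)$, and $\qb kj$ is the Gaussian binomial coefficient. Counting polynomials may have rational coefficients unless we say otherwise. Modules are finite dimensional and are counted up to isomorphism. A module is \emph{nilpotent} if every variable acts nilpotently. We often use the fact that a rational function with integer values at infinitely many integers is a polynomial.

\section{Indecomposable Modules}
Let $I_{n,k}(q)$ and $A_{n,k}(q)$ count the $n$-dimensional nilpotent modules that are indecomposable and absolutely indecomposable, respectively. Let $\nu_j(q)$ be the number of closed points of degree $j$ in affine $k$-space over $\F_q$. It is a polynomial, and $\nu_1=q^k$. The completed local ring at such a point is a power series ring over $\F_{q^j}$. The Krull--Schmidt theorem and Galois descent (as in \cite{Kac}) give
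\begin{equation}\label{Egen}
\sum_{n\ge0}c_{n,k}(q)x^n=\prod_{n,j\ge1}(1-x^{nj})^{-\nu_j(q)I_{n,k}(q^j)}
=\exp\sum_{n,j\ge1}\frac{q^{jk}A_{n,k}(q^j)}{j}x^{nj}.
\end{equation}

\begin{lemma}\label{Lind}\
\begin{enumerate}
\item If $c_{1,k},\dots,c_{n,k}$ are polynomials on the prime powers $q\equiv1\pmod m$, then so is $I_{n,k}$.
\item If $A_{1,k},\dots,A_{n,k}$ are polynomials with non-negative integer coefficients, then so is $c_{n,k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference $c_{n,k}-q^kI_{n,k}$ is a polynomial in $q$ and the $I_{r,k}(q^j)$ with $r<n$. Induction gives (1). For (2), each monomial $q^i$ of $A_{r,k}$ contributes a factor $(1-q^{i+k}x^r)^{-1}$ to the last expression in \eqref{Egen}.
\end{proof}

\section{The $5\times5$ Case}
In an indecomposable nilpotent module $M$ of dimension $n\ge2$, the socle lies in the radical. The \emph{shape} of $M$ is the triple of dimensions of $M/\operatorname{rad}M$, $\operatorname{rad}M/\operatorname{soc}M$ and $\operatorname{soc}M$. For $n\le5$, either $M$ or its dual is cyclic, or the shape is one of $(2,0,2)$, $(2,0,3)$, $(3,0,2)$ and $(2,1,2)$.

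\begin{lemma}\label{Lcyc}
For $2\le n\le5$, the number of nilpotent modules that are cyclic or have cyclic dual is
\[
\sum_{r=1}^{n-1}q^{(k-r)(n-1-r)}\qb kr(2h_{n,r}-g_{n,r}),
\]
with the following values. All these modules are absolutely indecomposable.
\[
\def\arraystretch{1.2}
\begin{array}{ccc}\hline
(n,r)&h_{n,r}&g_{n,r}\\ \hline
r=1&1&1\\
r=n-1\ge2&1&0\\
(4,2)&[3]&q^2\\
(5,3)&[6]&q^5-q^2\\
(5,2)&[3]+q^2(q+1)&q(q^2-1)\\ \hline
\end{array}
\]
\end{lemma}
\begin{proof}
A cyclic nilpotent module is a local quotient algebra with residue field $\F_q$, so it is absolutely indecomposable. Let $\m$ be its maximal ideal and $r=\dim\m/\m^2$. There are $\qb kr$ choices for the space of linear forms mapping into $\m^2$, and $q^{(k-r)(n-1-r)}$ choices for their images. The $r$ complementary variables generate the algebra. Let $h_{n,r}$ count their possible ideals of relations, and let $g_{n,r}$ count those giving a one-dimensional socle. Inclusion and exclusion gives the formula.

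The first two rows are clear. Hilbert function $(1,r,1)$ corresponds to a non-zero symmetric bilinear form up to scalars, and the socle is one-dimensional when the form is non-degenerate. There are $q^2(q-1)$ invertible symmetric matrices of size $2$, and $q^2(q-1)(q^3-1)$ of size $3$. This gives the next two rows.

Hilbert function $(1,2,2)$ gives $[3]$ ideals, none with one-dimensional socle. For $(1,2,1,1)$, symmetry of the triple product forces the form $(\m/\m^2)^2\to\m^2/\m^3$ to have rank one. Choose its radical $\langle y\rangle$ in $q+1$ ways, and fix a complementary variable $x$. The ideals are $(xy-ax^3,y^2-bx^3)+(x,y)^4$ with $a,b$ arbitrary. The socle is one-dimensional exactly when $b\ne0$.
\end{proof}

\begin{lemma}\label{L212}
Put $j=k-1$. The number of absolutely indecomposable modules of shape $(2,1,2)$ is
\[
q^{j-1}[k][j]\big(q^2[2j-2]+q[j-1]+q+2\big).
\]
\end{lemma}
\begin{proof}
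A linear form $v$ in the variables induces a map $\alpha(v)$ from the top layer to the middle one, and a map $\gamma(v)$ from the middle layer to the socle. Neither $\alpha$ nor $\gamma$ is zero, and $\gamma(v)\alpha(v')=\gamma(v')\alpha(v)$. Hence $\alpha$ and $\gamma$ have the same hyperplane as kernel. There are $[k]$ hyperplanes, and we fix the one spanned by $x_1,\dots,x_j$.

There is then a basis $t_1,t_2,e,s_1,s_2$ in which the only non-zero products are among
\[
x_kt_1=e,\quad x_ke=s_1,\quad x_kt_2=\xi s_2,\quad
x_it_1=w_is_1+r'_is_2,\quad x_it_2=r_is_1+p_is_2\quad(i\le j).
\]
Here $\xi\in\F_q$ and $p,r,r',w\in\F_q^j$ are arbitrary. Changes of such a basis act through the shears
\[
(r',w)\mapsto(r'+\beta p,\,w+\beta r),\qquad (r,w)\mapsto(r+\beta'p,\,w+\beta'r'),
\]
and the torus $(\xi,p,r,r',w)\mapsto(uv\xi,uvp,ur,vr',w)$. The module is absolutely indecomposable when the torus has trivial stabilizer on its class modulo shears. Otherwise it decomposes.

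\textbf{When $p\ne0$:} The shears act freely, and move $r,r'$ into a fixed complement of $\langle p\rangle$. We need $(r,r')\ne(0,0)$. Dividing by $(q-1)^2$ gives $q^{j+1}[j][2j-2]$ classes.

\textbf{When $p=0$:} The vector $w$ is taken modulo $\langle r,r'\rangle$, and at least two of $\xi,r,r'$ must be non-zero. Independent $r,r'$ give $q^j[j][j-1]$ classes. Dependent $r,r'$ give $(q+2)q^{j-1}[j]$ classes.
\end{proof}

Indecomposables of shape $(i,0,j)$ are the indecomposable representations of the Kronecker quiver of dimension $(i,j)$. Their Kac polynomials $B_{i,j}=B_{j,i}$ have non-negative integer coefficients \cite{HLRV}. Together with Lemmas~\ref{Lcyc} and~\ref{L212} this gives Table~\ref{Tab}, and Lemma~\ref{Lind}(2) proves Theorem~\ref{Tfive}.

For example, for $k=2$ we have $B_{2,2}=q+1$ and $B_{2,3}=1$. We recover the value found in \cite{MSV}:
\[
c_{5,2}=q^{10}+q^9+3q^8+4q^7+8q^6+8q^5+10q^4+6q^3+6q^2.
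\]
Our value of $c_{4,3}$ is smaller by $q^5-q^3$ than the one tabulated in \cite{Sh}. The averaging over types used there assigns $q^3-q$ too many pairs to the types $(3,1)_1$ and $(2,1)_1(1)_1$, each of which has $q^2$ extra branches. None of our proofs uses those tables.

\section{Reduction to Graded Modules}\label{Sred}
In Sections~\ref{Sred}--\ref{Srec} we take
\[
k=d\in\{7,11\},\qquad n=5d-3,\qquad F=\F_q,\qquad K=\F_{q^d}.
\]
Let $\Phi=[d]$, and let $\Phi^*$ be the largest divisor of $\Phi$ with no prime factor $\le9^{d-1}$. Modulo each prime factor of $\Phi^*$, the order of $q$ is $d$.

Identify the space of linear forms in the variables with $K$. A module is then an $F$-linear map $x:K\to\End_F(M)$ with commuting values. An element $t\in K^*$ acts on modules by replacing $x(v)$ with $x(tv)$. On $M_K=K\otimes_FM$ we can write uniquely
\[
x(v)=\sum_{i\in\Z/d}v^{q^i}x_i,\qquad\text{and then}\qquad x_ix_j=x_jx_i,\quad \varphi x_i=x_{i+1}\varphi,
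\]
where $\varphi$ is the Frobenius of $K$ acting on $M_K$. By Galois descent, such data $(x_i,\varphi)$ with $\varphi^d=1$ are equivalent to a module.

Let $e_i$, $i\in\Z/d$, be the standard basis of $\Z^d$, and put $\sigma e_i=e_{i+1}$. The \emph{level} of $\lambda\in\Z^d$ is $\sum\lambda_i$, and its \emph{length} is $\sum|\lambda_i|$.

\begin{defn}
A \textbf{graded module} is a module $M$ with a decomposition $M_K=\bigoplus_{\lambda\in\Z^d}M_\lambda$ such that $x_iM_\lambda\subseteq M_{\lambda+e_i}$ and $\varphi M_\lambda=M_{\sigma\lambda}$. Let $G_d(q)$ count the indecomposable graded modules of dimension $n$ with $M_0\ne0$.
\end{defn}

\begin{lemma}\label{Llocal}
Let $\dim M=n$. If $M$ is indecomposable, then so is $M_K$, and $|\Aut M|$ is prime to $\Phi^*$. If $M$ is graded and indecomposable as a graded module, then it is indecomposable.
\end{lemma}
\begin{proof}
A local subalgebra $E$ of $\End_F(M)$ has residue field $\F_{q^j}$ with $j\mid n$, so $j$ is prime to $d$. Hence $K\otimes E$ is local, and $|E^*|$, which is $q^j-1$ times a power of $q$, is prime to $\Phi^*$. This proves the first assertion.

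For the second we follow \cite{GG}. The algebra $\End(M_K)$ is graded, and its degree zero part is local by the above. Its homogeneous non-units are nilpotent and span an ideal. An ideal spanned by nilpotent elements is nilpotent. So $\End(M_K)$ is local.
\end{proof}

For a module counted by $G_d$, the support $\{\lambda:M_\lambda\ne0\}$ is therefore connected by non-zero maps $x_i$. It has at most four free $\sigma$-orbits, since $n<5d$. Its only $\sigma$-fixed point is $0$, since a path to another would cross $d-1>4$ levels not divisible by $d$.

\begin{lemma}\label{Lcong}
$I_{n,d}(q)\equiv G_d(q)\pmod{\Phi^*}$.
\end{lemma}
\begin{proof}
Let $\Gamma\subseteq K^*$ have order $\Phi^*$, which we may assume exceeds $1$. A graded module is nilpotent. Its class is fixed by each $t\in K^*$, through the map acting on $M_\lambda$ by $t^{\sum\lambda_iq^i}$. Now let $t\in\Gamma$ have prime order $\ell$, and let it fix the class of an indecomposable $M$. We show that $M$ has a grading with $M_0\neq0$, unique up to isomorphism. Then $\Gamma$ acts freely on the remaining classes, and the lemma follows.

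Define $\pi:\Z^d\to\Z/\ell$ by $\pi(e_i)=q^i$. We first observe:
\begin{equation}\label{Eshort}
\text{if $\pi(\mu)=0$, $\operatorname{length}(\mu)\le9$ and $|\operatorname{level}(\mu)|\le5$, then $\mu=0$.}
\end{equation}
Indeed, let $\zeta$ be a primitive complex $d$th root of unity. The norm of $\sum\mu_i\zeta^i$ is divisible by $\ell$ and is at most $9^{d-1}<\ell$ in absolute value. So it is zero, $\mu$ is a multiple of $(1,\dots,1)$, and the bound on the level gives $\mu=0$.

\textbf{Existence.} Choose $g\in GL_F(M)$ with $gx(v)g^{-1}=x(tv)$. As $g^\ell\in\Aut M$ and $\ell\nmid|\Aut M|$, we may replace $g$ by a power and assume $g^\ell=1$. Let $M^{(j)}\subseteq M_K$ be its $t^j$-eigenspace. Then $x_iM^{(j)}\subseteq M^{(j+q^i)}$ and $\varphi M^{(j)}=M^{(qj)}$.

The non-zero eigenspaces, joined by the non-zero maps $x_i$, form a connected graph. The group $\langle\varphi\rangle$ acts freely on its edges and on its vertices $j\ne0$. As $n=5d-3$, the vertex $0$ occurs, and there are at most four other orbits. A spanning tree of the quotient graph therefore lifts to an invariant spanning tree. Let $\lambda(j)$ be the sum of the steps $\pm e_i$ along this tree from $0$ to $j$. Then $\pi\lambda(j)=j$ and $\lambda(qj)=\sigma\lambda(j)$. Each $\lambda(j)$ has length at most $4$, and any two levels differ by at most $4$. For every edge, \eqref{Eshort} now gives $\lambda(j+q^i)=\lambda(j)+e_i$. Thus $M_{\lambda(j)}=M^{(j)}$ is a grading.

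\textbf{Uniqueness.} Any grading with $M_0\ne0$ gives such an element $g$. By \eqref{Eshort}, $\pi$ is injective on its support, so the construction above recovers the grading from $g$. Any two choices of $g$ are conjugate under $\Aut M$, by Sylow's theorem in $\langle\Aut M,g\rangle$.
\end{proof}

\section{Graded Modules of Dimension $32$ and $52$}\label{Sgr}
We describe a graded module by its \emph{diagram}. This has the $F$-space $V=M\cap M_0$, and one $K$-space for each free $\sigma$-orbit. Its arrows are the maps $x_i$ composed with suitable powers of $\varphi$. Arrows between $K$-spaces are semilinear, and all arrows raise the level by one. Graded homomorphisms are the homomorphisms of diagrams. For $s\ne0$ we name the following spaces:
\[
U=M_{-e_0},\quad W=M_{e_0},\quad D=M_{2e_0},\quad X_s=M_{e_0+e_s},\quad Y_s=M_{e_0-e_s}.
\]
The spaces $X_s$ and $X_{-s}$ belong to the same orbit, and we keep only one of them. Apart from the arrow from $V$, the arrows at $W$ are one arrow $W\to D$, one arrow $Y_s\to W$ for each $s$, and the pairs
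\[
\alpha_s=x_s,\quad \beta_s=x_0\varphi^s\ :\ W\to X_s.
\]
The maps into and out of $M_0$ are equivalent to the $F$-linear maps
\[
\iota=\sum_i\varphi^ix_0:U\to V,\qquad \epsilon=x_0:V\to W.
\]
Their composite is $f=\sum_sf_s$, where $f_s=x_0x_s\varphi^s$ is $q^s$-semilinear. For $s\ne0$, commutativity says that $f_s$ is the composite $U\to Y_s\to W$.

Let $\tau$ be the Frobenius of $K$. The $F$-linear maps $K\to K$ are the \emph{$q$-polynomials} $\sum_{s\in\Z/d}c_s\tau^s$. A non-zero polynomial of degree $j<d$ in any generator of $\operatorname{Gal}(K/F)$ has kernel of dimension at most $j$. Hence:
\begin{equation}\label{Eroots}
\parbox{0.82\textwidth}{A non-zero $q$-polynomial with exponents in a $(j+1)$-term arithmetic progression modulo $d$ has kernel of dimension at most $j$.}
\end{equation}
Every three-element subset of $\Z/d$ is a progression or has the form $c+r\{0,1,3\}$. Indeed, for $d=7$ there are $21$ and $14$ subsets of these kinds, and for $d=11$ there are $55$ and $110$. So trinomials have kernel of dimension at most $3$.

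Now let $M$ be counted by $G_d$. Let $b=\dim_FV$, and let $a$ be the sum of the $K$-dimensions of the other spaces, so that $n=ad+b$. A vector of $\ker\epsilon$ outside $\im\iota$ would span a direct summand. So $\ker\epsilon\subseteq\im\iota$, and
\begin{equation}\label{Eb}
\rk f\le b\le d(\dim U+\dim W)-\rk f.
\end{equation}
In particular $b\le ad$, which leaves $(a,b)=(4,d-3)$ or $(3,2d-3)$. We call $M$ \emph{two-sided} if both $U$ and $W$ are non-zero, and \emph{one-sided} otherwise.

\subsection{The Two-Sided Modules}
\begin{lemma}\label{Ltwo}
Two-sided modules correspond bijectively to trinomials $c_0+c_s\tau^s+c_t\tau^t$ with three-dimensional kernel, up to multiplication by $K^*$ on both sides. Here $0,s,t$ are distinct and the coefficients are non-zero.
\end{lemma}
\begin{proof}
Suppose $f=0$, so that every $f_s=0$. Split $V$ into $\im\iota$ and a complement. The first part is attached only to $U$, and the second only to $W$. If some $Y_s$ has dimension $2$, there are no further spaces, and we split $Y_s$ in the same way. If $Y_s$ has dimension $1$, one of its arrows from $U$ and to $W$ vanishes. Now no path of length $2$ joins $U$ to $W$. Any such path has even length, and a longer one needs more than four orbits. So $M$ decomposes. Hence $f\ne0$.

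\textbf{When $a=3$:} At most one $Y_s$ is non-zero, so $\rk f\ge d-1$ by \eqref{Eroots}. Then \eqref{Eb} forces $\dim U+\dim W=3$, and $f=f_0$ is $K$-linear. Choose $y\in U$ and a $K$-linear form $\psi$ on $W$ with $\psi f(y)=1$. The subdiagram $(Ky,\iota(Ky),Kf(y))$ has the complement $(\ker\psi f,\ker\psi\epsilon,\ker\psi)$. Its dimension is $3d\ne n$, a contradiction.

\textbf{When $a=4$:} We have $\rk f\le d-3$. By \eqref{Eroots}, a non-zero matrix entry of $f$ has at least three terms. So two spaces $Y_s,Y_t$ occur, and $U,W,Y_s,Y_t$ are one-dimensional. Thus $f$ is a trinomial, its rank is exactly $d-3=b$, and $V\cong\im f$.

Conversely, such a trinomial determines this diagram up to isomorphism. The diagram is indecomposable. Its only commutation relations are the conditions on the $f_s$ above, and these hold. Changing the bases of $U$ and $W$ multiplies $f$ on the two sides.
\end{proof}

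\subsection{The One-Sided Modules}
Duality exchanges $U$ and $W$, so we assume $U=0$. Then $\epsilon$ is injective. Deleting $V$ leaves a graded submodule $N$. The commutation relations on $M_0$ say that $\epsilon(V)$ lies in the $F$-space
\[
\Wb(N)=\bigcap_s\ker(\alpha_s-\beta_s)\subseteq W.
\]
So we must count indecomposable pairs $(N,V)$, where $V\subseteq\Wb(N)$ has dimension $b\ge d-3$.

Call $N$ \emph{elementary} if $N_K=\bigoplus_i\varphi^iL$ for an indecomposable $\Z^d$-graded $K[x_0,\dots,x_{d-1}]$-module $L$. An indecomposable $N$ is elementary if $\End N$ has residue field $K$: lift $K$ to a subfield of $\End N$ and take an eigenspace for $L$.

Here $\dim L\le4$. All non-zero pieces of $L$ are one-dimensional, since otherwise $L$ is supported on a path with at most three vertices, and decomposes. The non-zero maps of $L$ form a tree or a commutative square, so they can all be scaled to $1$. Thus \emph{the elementary modules form a finite list independent of $q$}.

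We need four small diagrams, in which all the spaces not shown vanish.
\[
\def\arraystretch{1.2}
\begin{array}{cll}\hline
N&\text{Diagram}&\Wb(N)\\ \hline
S&W=K&K\\
J&W=K\xrightarrow{\ \sim\ }D&K\\
E_s&W=X_s=K,\quad \alpha_s(y)=y,\quad\beta_s(y)=y^{q^s}&F\\
Z_s&W=K^2,\ X_s=K,\quad\alpha_s(y)=y_1,\quad\beta_s(y)=y_2^{q^s}&\{(z^{q^s},z)\}\cong K\\ \hline
\end{array}
\]

\begin{lemma}\label{Llist}
For an indecomposable pair $(N,V)$ as above, one of the following holds.
\begin{enumerate}
\item[(a)] $N$ is indecomposable. Either $\dim W=1$ and all $\alpha_s,\beta_s$ vanish, or $W$ and the spaces $X_t$ together form one diagram $Z_s$.
\item[(b)] $N$ is a sum of at least two elementary modules, each with $\dim W=1$ and $\Wb=W$.
\item[(c)] $N=S\oplus Z_s$.
\item[(d)] $N=J\oplus E_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=\dim W$. The other spaces of $N$ have total dimension at most $4-w$.

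\textbf{When $N$ is indecomposable:} If $w=1$ and some $\alpha_s$ or $\beta_s$ is non-zero, then $\dim\Wb\le1<b$. So $w=1$ gives (a). If $w\ge3$, there is at most one other space, of dimension one, with at most two arrows. Then $S$ splits off. So let $w=2$.

Suppose the rest of $N$ is a single two-dimensional space. Indecomposability forces it to be some $X_s$, with $\alpha_s$ or $\beta_s$ bijective. Then $\Wb$ is the fixed space of a $q^{\pm s}$-semilinear operator on $K^2$. Its dimension is at most $2<b$.

So $W$ has at most two neighbours, both one-dimensional. They are not adjacent to each other, by the parity of their levels. If each marks at most one line of $W$ as a kernel or image, then $W$ splits compatibly with these lines, and $N$ decomposes. Hence $W$ and some $X_s$ form $Z_s$.

Suppose $X_t$, with $t\ne\pm s$, also occurs. Its arrows are not both zero, so $\Wb$ is the kernel of a non-zero $q$-polynomial in $z$ with exponents among the four distinct residues $0,s,t,s+t$. For $d=7$, one of $s/t$ and $t/s$ is $\pm2$. For $d=11$, one of them is $\pm2$ or $\pm3$. By \eqref{Eroots}, $\dim\Wb$ is at most $3$ or $4$ respectively, which is less than $d-3$. This leaves (a).

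\textbf{When $N$ is decomposable:} Each indecomposable summand $N_i$ has $\Wb(N_i)\ne0$, or it would split off from the pair. So $w\ge2$. If some $N_i$ has $\dim W\ge2$, then $w\ge3$, and the other spaces have total dimension at most one. The argument above gives $N_i=Z_s$, and we have (c).

Otherwise each $N_i$ has $\dim W=1$ and at most three orbits. Suppose all its $\alpha_s,\beta_s$ vanish. Parallel arrows at the orbit of $\lambda$ require some $\sigma^r\lambda-\lambda$, $r\ne0$, to have length at most $2$. For $\lambda=2e_0$ or $e_0-e_s$ this length is $4$. So the diagram of $N_i$ is a path with single arrows. Its spaces are one-dimensional and $\End N_i=K$, so $N_i$ is elementary. If this applies to every summand, we have (b).

There remains the case that $\dim\Wb(N_1)=1$, with some $\alpha_s$ and $\beta_s$ both non-zero on $N_1$. As $a\le4$ and $b\ge4$, only one summand is of this kind. Each other summand is $S$, $J$ or $Y_t\to W$. If $J$ occurs, we have (d). Suppose it does not, and write $N=N_1\oplus N'$.

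No arrow $Y_t\to W$ of $N_1$ is non-zero. Otherwise, choose $r\in\{s,-s\}$ with $r\ne t$. Then $x_tx_r=x_rx_t\ne0$ on $Y_t$, so $N_1$ has a fourth orbit, that of $e_0-e_t+e_r$. Hence $S$ is a quotient of $N_1$. It is also a submodule of each summand of $N'$. So every $F$-linear map $\Wb(N_1)\to\Wb(N')$ is induced by a homomorphism $N_1\to N'$. After an automorphism of $N$, either $V\subseteq\Wb(N')$ or $V\supseteq\Wb(N_1)$. In both cases the pair decomposes.
\end{proof}

\begin{lemma}\label{Lone}
There is a polynomial $\Pi_d$, with integer values at prime powers, such that the number of one-sided modules is congruent to $\Pi_d(q)$ modulo $\Phi$.
\end{lemma}
\begin{proof}
In case (a) we have $\Wb\cong K$, so $b=d-3$. The ring $\End N$ acts on $\Wb$ by scalars, through a subfield of $K$. The group $K^*/F^*$, of order $\Phi$, acts freely on the $\qb d3$ choices of $V$. If the subfield is $F$, then $N$ contributes $\qb d3\equiv0$ classes. If it is $K$, then $N$ is elementary and contributes $\qb d3/\Phi$ classes. The number of such $N$ is independent of $q$.

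In cases (b)--(d), the list of modules $N$ is finite and independent of $q$. We claim that for each of them, and for each of their direct summands, the number of $\Aut N$-orbits on subspaces of $\Wb(N)$ of any given dimension is a polynomial. The Krull--Schmidt theorem and induction then give the same for indecomposable pairs.

Let $H$ be the image of $\Aut N$ in $GL_F(\Wb)$. The \emph{type} of an operator records the degrees of its irreducible polynomials together with their Jordan partitions. The size of its class, and the number of its invariant subspaces or flags of given dimensions, are polynomials in $q$ depending only on the type \cite[Chapters II and IV]{Mac}. By Burnside's lemma, it suffices to show that $H$ has a polynomial number of elements of each type.

\textbf{Case (b), and single elementary summands:} In (b), the image of $\End N$ is a subalgebra of $M_w(K)$ containing the diagonal. So it is spanned by matrix units. Which units occur is independent of $q$, since homomorphisms between the modules $L$ are defined by equations $c_\lambda=c_\mu$ and $c_\lambda=0$. For $w\ge3$, at most one summand differs from $S$, and that one is $J$ or $Y_t\to W$. Thus $H$ is a parabolic subgroup of $GL_w(K)$ or the diagonal torus of $GL_2(K)$. For a single summand, including $Z_s$, it is $GL_1(K)$.

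An irreducible polynomial over $F$ splits into $d$ factors over $K$ if $d$ divides its degree, and otherwise stays irreducible. So the elements of $GL_w(K)$ with given types over both $K$ and $F$ are counted by a polynomial. Counting them together with an invariant flag, or an ordered pair of distinct invariant lines, gives the assertion for $H$.

\textbf{Case (c):} Here $H$ consists of the maps
\[
(y,z)\mapsto(\lambda y+cz+c'z^{q^s},\ \mu z),\qquad \lambda,\mu\in K^*,\quad c,c'\in K.
\]
If $\lambda$ and $\mu$ are not conjugate over $F$, the map is semisimple. If $\lambda=\mu^{q^j}\notin F$, conjugation by the maps $(y,z)\mapsto(y+ez^{q^i},z)$ removes the off-diagonal terms with $i\ne j$. The type then depends only on whether the coefficient of $z^{q^j}$ vanishes. If $\lambda=\mu\in F$, the type depends only on the rank of $c+c'\tau^s$. This is $0$ for one pair $(c,c')$, is $d-1$ for $(q^d-1)\Phi$ pairs, and is $d$ otherwise. All these counts are polynomials.

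\textbf{Case (d):} Here $H=K^*\times F^*$ acts on $K\oplus F$, and the assertion is clear, as it is for the summand $E_s$.
\end{proof}

\section{Periodic Recurrences}\label{Srec}
Let $\X_d$ be the affine scheme over $\Z$ of tuples $(a_i)_{i\in\Z/d}$ of units such that every solution of
\begin{equation}\label{Erec}
y_{i+3}=y_i+a_iy_{i+1}
\end{equation}
has period $d$. It is the fibre over the identity of the monodromy map $\mathbb G_m^d\to SL_3$. The cyclic shift $\sigma$ acts on it. Put
\[
\Theta_d(q)=d\,|(\X_d/\sigma)(\F_q)|-|\X_d(\F_q)|.
\]

\begin{theorem}\label{Tcong}
For every prime power $q$, modulo the respective numbers $\Phi^*$,
\[
I_{32,7}(q)\equiv\Pi_7(q)+\Theta_7(q),\qquad I_{52,11}(q)\equiv\Pi_{11}(q)+3\Theta_{11}(q).
\]
\end{theorem}
\begin{proof}
By Lemmas~\ref{Lcong}, \ref{Ltwo} and~\ref{Lone}, it remains to count trinomials. We use the companion matrix criterion of \cite{CMPZu,MS}. By \eqref{Eroots}, the exponent set is $c+r\{0,1,3\}$. Put $\theta=\tau^r$. Multiplication on the left by $\tau^{-c}$ and a scalar gives the form $\theta^3-a\theta-b$.

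Let $v_0\in K^3$ list a basis of the kernel, and put $v_i=\theta^iv_0$. By \eqref{Eroots}, $\delta=\det(v_0,v_1,v_2)$ is non-zero. As $\theta\delta=b\delta$, the norm of $b$ is $1$. Hilbert's Theorem 90 for $\theta^3$ shows that each class contains exactly one monic trinomial with $b=1$. For it, the $v_i$ satisfy \eqref{Erec} with $a_i=\theta^ia$, so $(\theta^ia)\in\X_d$.

Conversely, let $(\theta^ia)\in\X_d$. The semilinear map $(y_i)\mapsto(\theta y_{i-1})$ has order $d$ on the three-dimensional $K$-space of solutions. Its fixed space has dimension $3$ over $F$, and is the kernel of $\theta^3-a\theta-1$.

So the classes with this exponent set correspond to the points of $\X_d(\overline F)$ with $a_i^q=a_{i+r'}$ for all $i$, where $rr'\equiv1\pmod d$. Counting Frobenius-stable $\sigma$-orbits shows that the sum of these numbers over $r'\ne0$ is $\Theta_d(q)$. For each $r$, three translates of $r\{0,1,3\}$ contain $0$. Each set arises from three pairs $(r,c)$ when $d=7$, and from one when $d=11$.
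\end{proof}

From now on $(v_i)$ is the vector solution of \eqref{Erec} for which $v_0,v_1,v_2$ is the standard basis.

\subsection{Period $7$}
The dependence on the characteristic below is that of the Fano plane. For trinomials it was found in \cite[Theorem 3.3]{CMPZh}.

\begin{lemma}\label{L7}
$\Theta_7(q)$ is $6$ for even $q$, and $0$ for odd $q$.
\end{lemma}
\begin{proof}
We have $v_5=(a_2,a_0a_2,1)$ and $v_{-2}=(a_5a_6,1,-a_5)$. Equating them gives $a_5=-1$, so every $a_i=-1$ by symmetry. Then $a_2=a_5a_6$ forces characteristic $2$. In that characteristic the point does lie on $\X_7$, since $y^3+y+1$ divides $y^7-1$.
\end{proof}

\subsection{Period $11$}
Here
\[
v_7=(a_2a_4,\ 1+a_0a_2a_4,\ a_1+a_4),\quad
v_{-4}=(a_7a_8a_9a_{10}-a_7-a_{10},\ a_7a_8,\ 1-a_7a_8a_9).
\]
Equating these and shifting the indices, we get on $\X_{11}$:
\begin{align}
a_{i+6}a_{i+8}&=a_ia_{i+1}a_{i+2}a_{i+3}-a_i-a_{i+3},\label{EA}\\
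a_{i+4}a_{i+6}a_{i+8}&=a_ia_{i+1}-1,\label{EB}\\
a_{i+5}+a_{i+8}&=1-a_ia_{i+1}a_{i+2}.\label{EC}
\end{align}
Put $u=a_0a_1-1$, $v=a_2a_3-1$, $\delta=a_1a_2-1$, and
\[
P=a_0a_1a_2a_3-a_0-a_3,\qquad R=a_1+a_2-1-(a_0+a_3)\delta.
\]
By \eqref{EA} and \eqref{EB}, the functions $u,v,\delta,P$ are units, and $a_4=u/P$, $a_{10}=v/P$. The shifts of the formula for $a_4$ show that $a_0,\dots,a_3$ determine the point, in any characteristic. In particular,
\begin{equation}\label{Esize}
\Theta_{11}(q)=O(q^4).
\end{equation}
Equation \eqref{EA} for $i=7$ and equation \eqref{EC} for $i=2,7$ give
\[
a_2a_4=a_{10}(1-a_1-a_4)-1+a_2a_3a_4.
\]
Substituting for $a_4$ and $a_{10}$, we obtain
\begin{equation}\label{Ehyp}
uv=PR.
\end{equation}

Let
\[
\Delta_t(s)=\big(s^3+s^2+s+t(s-1)\big)^2+4ts=(s-1)^2t^2+2(s^4+s)t+(s^3+s^2+s)^2.
\]
Its discriminant with respect to $t$ is $16s^5$, so it is irreducible. The curves $y^2=\Delta_t(s)$ form Flynn's family with $11$-torsion \cite{Fl}. The substitution in the next proof comes from viewing them as spectral curves of \eqref{Erec}, in the sense of \cite{vMM}.

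\begin{lemma}\label{Lbir}
Over $\C$, the variety $\X_{11}$ is irreducible. It is birational to the quotient of
\[
\mathcal Z:\qquad y_1^2=\Delta_t(s_1),\quad y_2^2=\Delta_t(s_2)
\]
by the involution exchanging $(s_1,y_1)$ and $(s_2,y_2)$.
\end{lemma}
\begin{proof}
Let $\Psi_t(s,z)=tz(1-s+sz)-z(s+s^2+s^3)-1$. Its discriminant in $z$ is $\Delta_t(s)$. Let $\mathcal Y$ be the variety of triples $(t,Q,z)$, where $t\ne0$, $Q$ is a monic quadratic with $Q(0)\ne0$, and $z\in\C[s]/(Q)$ satisfies $\Psi_t(s,z)=0$.

Where $Q$ has distinct roots, $\mathcal Y$ is an open part of the stated quotient. This is an irreducible threefold, since $\Delta_t(s_1)$ and $\Delta_t(s_2)$ are distinct irreducible polynomials. Where $Q=(s-s_0)^2$, there are two choices of $z$ if $\Delta_t(s_0)\ne0$, and at most a line of choices otherwise. So that locus has dimension at most $2$.

For a point of $\X_{11}$, put $\mu=a_0\delta$, $\nu=a_1v$, $\kappa=\mu a_2a_3$ and $e=\mu+\nu-a_3=a_2-1-R$. Define
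\[
t=\kappa a_1R,\qquad Q=s^2-es+\mu\nu,\qquad z=\frac{s-\mu}{\kappa s}.
\]
The numbers $\mu,\nu,\kappa,t$ are non-zero, the last by \eqref{Ehyp}. Modulo $Q$ we have $(s-\mu)(s-\nu)=-a_3s$, that is, $-1=z\mu a_2(s-\nu)$. Hence, modulo $Q$,
\begin{align*}
\Psi_t(s,z)&=z\big(a_1R(\kappa-\mu+(1-\kappa)s)-s-s^2-s^3+\mu a_2(s-\nu)\big)\\
&=zs\big(a_1R(1-\kappa)+\mu a_2+\mu\nu-1-e-e^2\big)\\
&=zs\,\delta\,(uv-PR)=0.
\end{align*}
This defines a morphism $\X_{11}\to\mathcal Y$. It is injective: $z$ determines $\kappa$ and $\mu$, then $Q$ determines $\nu$ and $a_3$, and these determine $a_2,a_1,a_0$ in turn.

Every component of $\X_{11}$ has dimension at least $11-\dim SL_3=3$. Moreover $\X_{11}$ is not empty, as iterating \eqref{Erec} shows that it contains
\[
(a_0,\dots,a_{10})=\big(-\tfrac16,\,2,\,2,\,-\tfrac16,\,-3,\,1,\,\tfrac23,\,3,\,\tfrac23,\,1,\,-3\big).
\]
By injectivity it has just one component, birational to the three-dimensional component of $\mathcal Y$.
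\end{proof}

Sink \cite{Si} suggested that $11_3$ configurations should lead to Calabi--Yau threefolds. For Calabi--Yau threefolds obtained from genus two pencils, see \cite{DGS}. We need only the following.

\begin{lemma}\label{Lgenus}
A smooth projective model of $\X_{11}$ over $\C$ has $h^{3,0}=1$.
\end{lemma}
\begin{proof}
The variety is birational to a component of the hypersurface \eqref{Ehyp}, which has degree at most $2$ in each of $a_0,\dots,a_3$. Adjunction in $(\mathbb P^1)^4$ gives $h^{3,0}\le1$.

The form
\[
\omega=\frac{(s_1-s_2)\,ds_1\wedge ds_2\wedge dt}{y_1y_2}
\]
on $\mathcal Z$ is invariant under the involution. A square-integrable holomorphic top form on a Zariski open set extends to a smooth projective model. So it suffices to show that $\omega$ is square-integrable. Let $dA$ denote area measure, and put
\[
J_j(t)=\int_\C\frac{|s|^{2j}}{|\Delta_t(s)|}\,dA(s),\qquad j=0,1.
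\]
As $|s_1-s_2|^2\le2|s_1|^2+2|s_2|^2$, it is enough that $J_0J_1$ be integrable. Since $\Delta_t$ is monic of degree $6$, large $s$ contributes a bounded amount when $t$ is bounded. Two roots at a small distance $\eta$, away from the others, contribute $O(|\log\eta|)$. Differences of roots are non-zero algebraic functions of $t$, so they are bounded below by powers of a local parameter.

\textbf{Near $t=0$:} The polynomial $\Delta_0=s^2(s^2+s+1)^2$ has only double roots. So $J_j=O(|\log|t||)$.

\textbf{Near a finite $t_0\ne0$:} A root $s_0$ of $\Delta_{t_0}$ is non-zero, since $\Delta_t(0)=t^2$. The discriminant $16s_0^5$ is then non-zero, so $\partial\Delta/\partial t\ne0$ at $(s_0,t_0)$. Locally $\Delta$ is a unit times $t-t_0-\xi^r$, where $\xi$ is a coordinate at $s_0$ and $r\le6$. Rescaling $\xi$ gives $J_j=O(|t-t_0|^{-2/3})$. So $J_0J_1=O(|t-t_0|^{-4/3})$.

\textbf{Near $t=\infty$:} With $T=1/t$ and $\rho=1/s$ we have
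\[
J_j=|T|^2\int_\C\frac{|\rho|^{2-2j}}{|\widetilde\Delta|}\,dA(\rho),\qquad
\widetilde\Delta=\big(T(1+\rho+\rho^2)+\rho^2(1-\rho)\big)^2+4T\rho^5.
\]
Two roots of $\widetilde\Delta$ tend to $1$. Putting $\rho=T^{1/2}\xi$, we see that $\widetilde\Delta/T^2\to(1+\xi^2)^2$. So the other four roots tend in pairs to $\xi=\pm i$. This rescaling gives $J_0=O(|T|^2|\log|T||)$ and $J_1=O(|T||\log|T||)$. So $J_0J_1=O(|t|^{-3}\log^2|t|)$.

All three bounds are integrable, and so $h^{3,0}\ge1$.
\end{proof}

\section{Non-polynomiality of $c_{n,k}(q)$}
We use two published results on schemes of finite type.
\begin{itemize}
\item Serre \cite[Theorem 1.3]{Se}: if two schemes over $\Z$ have equally many $\F_p$-points for a set of primes of density one, then they have equally many $\F_{p^e}$-points for all large $p$ and all $e\ge1$.
\item Katz \cite[Theorem 6.1.2]{Katz}: suppose a $\Z$-linear combination of separated schemes over a finitely generated ring $\Lambda\subseteq\C$ has $g(q)$ points for every homomorphism $\Lambda\to\F_q$, where $g$ is a polynomial. Then its Hodge--Deligne polynomial $E(x,y)$ is $g(xy)$.
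\end{itemize}

\begin{lemma}\label{Ltheta}
There is no $m$ such that $\Theta_{11}$ is a polynomial on the prime powers $q\equiv1\pmod m$.
\end{lemma}
\begin{proof}
Otherwise, apply Katz's theorem over $\Z[\zeta_m,1/m]$. It shows that $11E(\X_{11}/\sigma)-E(\X_{11})$ is a polynomial in $xy$. So the coefficient of $x^3$ in $E(\X_{11})$ is divisible by $11$. Varieties of dimension at most $2$ do not contribute to this coefficient, so it may be computed on a smooth projective model. By Lemma~\ref{Lgenus} it is $-1$.
\end{proof}

\begin{theorem}\label{Tind}
The function $I_{32,7}$ is not a polynomial. For no $m$ is $I_{52,11}$ a polynomial on the prime powers $q\equiv1\pmod m$.
\end{theorem}
\begin{proof}
Suppose $I_{5d-3,d}$ agrees with a polynomial $g$ for $q\equiv1\pmod m$. We may assume that $m$ is divisible by $d^2$ and by every prime up to $9^{d-1}$. For these $q$ we have $\Phi\equiv d\pmod m$, so $\Phi^*=\Phi/d$. Choose an integer $c>0$ such that $c(g-\Pi_d)$ has integer coefficients. Let $\varrho$ be its remainder on division by $1+q+\dots+q^{d-1}$, so that $\deg\varrho\le d-2$.

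Let $d=11$. By Theorem~\ref{Tcong}, $\Phi/11$ divides $3c\,\Theta_{11}(q)-\varrho(q)$. By \eqref{Esize} this difference is $O(q^9)$, so it vanishes for large $q$. After enlarging $m$, this contradicts Lemma~\ref{Ltheta}.

Let $d=7$, and suppose $I_{32,7}=g$ at all prime powers. For $q\equiv1\pmod m$, Theorem~\ref{Tcong} and Lemma~\ref{L7} show that $\Phi/7$ divides $\varrho(q)$. Hence $\varrho=0$. Now let $q$ be a power of $2$ that is congruent to $1$ modulo the odd part of $m$. Then $\Phi$ is odd, and again $\Phi^*=\Phi/7$. This time we find that $\Phi/7$ divides $6c$, which is impossible for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Part (1) follows from Theorem~\ref{Tind} and Lemma~\ref{Lind}(1) with $m=1$.

Suppose (2) fails. Then there is one $m$ such that every $c_{n,11}$ with $n\le52$ is a polynomial on the primes $p\equiv1\pmod m$. By Burnside's lemma, $c_{n,k}(q)|GL_n(\F_q)|$ counts the points of a scheme, namely that of commuting $(k+1)$-tuples with invertible last entry. Multiply by the point count of $\operatorname{Spec}\Z[\zeta_m,1/m]$, which is non-zero exactly when $q\equiv1\pmod m$. After clearing denominators and moving negative terms across, Serre's theorem applies. So, after enlarging $m$, each of these $c_{n,11}$ is a polynomial on all prime powers $q\equiv1\pmod m$. Lemma~\ref{Lind}(1) now contradicts Theorem~\ref{Tind}.

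For (3), sort the tuples by the kernel of the linear map $\F_q^k\to M_n(\F_q)$ that they define. This gives
\[
c_{n,k}(q)=\sum_{j=0}^{n^2}\qb kj\,c'_{n,j}(q),
\]
where $c'_{n,j}$ counts classes of linearly independent commuting $j$-tuples. Thus $c_{n,k}(q)$ is a polynomial in $q^k$ of degree at most $n^2$, with coefficients depending only on $n$ and $q$. Suppose it were a polynomial in $q$ for $n^2+1$ values of $k$, either at all prime powers or at all primes $p\equiv1\pmod m$. By Lagrange interpolation, the same would hold for every $k$. This contradicts (1) or (2).
\end{proof}

\begin{cor}
For some $n\le32$, the number of commuting $8$-tuples in $M_n(\F_q)$ is not a polynomial in $q$.
\end{cor}
\begin{proof}
The generating function of commuting tuples, weighted by $1/|GL_n(\F_q)|$, is an Euler product over closed points whose factors count nilpotent tuples (see \cite{Hu}). If the corollary failed, the coefficients of these factors up to degree $32$ would be rational functions of $q$, by the induction in Lemma~\ref{Lind}(1). The product over the closed points of $\mathbb A^7\times\mathbb G_m$ is $\sum_nc_{n,7}(q)x^n$, by Burnside's lemma. This contradicts Theorem~\ref{Tmain}(1).
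\end{proof}

\end{document}
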